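\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}

\title{Global solutions for multiple speed wave equations outside nontrapping obstacles, without weights on the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasilinear wave systems with several speeds under the standard null conditions, outside a nontrapping obstacle in three dimensions. Small Sobolev data with $s>1/2$ angular derivatives give global solutions, and no spatial weight is required. For $s=1/2$ the statement is false outside every obstacle.
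\end{abstract}

\section{Introduction}

Let $\mathcal K\subset\{|x|<1\}$ be a nonempty compact obstacle in $\R^3$ with smooth boundary, and put $\Omega=\R^3\setminus\mathcal K$. For speeds $c_1,\dots,c_D>0$ we study
\begin{equation}\label{P}
\begin{cases}
(\pa_t^2-c_I^2\Delta)u_I=B_I^{JKjk}\pa_ju_J\pa_ku_K+Q_I^{JKjkl}\pa_ju_J\pa_k\pa_lu_K
\quad\text{in }[0,\infty)\times\Omega,\\
u|_{\pa\Omega}=0,\qquad u(0)=f,\quad \pa_tu(0)=g .
\end{cases}
\end{equation}
Here $1\le I,J,K\le D$, $0\le j,k,l\le3$, and $J,K,j,k,l$ are summed. The coefficients are real constants satisfying the symmetry and null conditions
\begin{gather}
Q_I^{JKjkl}=Q_K^{JIjlk},\label{sym}\\
B_I^{JKjk}\zeta_j\zeta_k=Q_I^{JKjkl}\zeta_j\zeta_k\zeta_l=0
\quad\text{if } c_I=c_J=c_K,\ \ \zeta_0^2=c_I^2(\zeta_1^2+\zeta_2^2+\zeta_3^2).\label{null}
\end{gather}
Lindblad, Nakamura and Sogge \cite[Theorem 2]{LNS} prove global existence when the local energy decays exponentially and
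\begin{equation}\label{old}
\sum_{|\alpha|\le N}\|\jb x^{|\alpha|+1}\pa_x^\alpha f\|_{L^2}
+\sum_{|\alpha|\le N-1}\|\jb x^{|\alpha|+1}\pa_x^\alpha g\|_{L^2}
\end{equation}
is small. The weights allow the use of the rotations and of the scaling vector field. For nontrapping obstacles we remove them altogether, and we determine exactly how many angular derivatives must remain.

\subsection{Exterior domain problems}

Let $\bn$ be the unit normal of $\pa\Omega$ pointing into $\Omega$. A \emph{ray} is a unit speed Lipschitz curve $x:\R\to\overline\Omega$ with $\ddot x=\bn(x)\,d\mathfrak m$, where $\mathfrak m\ge0$ is a measure carried by $\{t:x(t)\in\pa\Omega\}$. This describes the reflected and gliding rays of geometrical optics. We call $\mathcal K$ \emph{nontrapping} if no ray is bounded. Put $\Omega_R=\Omega\cap\{|x|<R\}$. For such obstacles, linear Dirichlet waves with data supported in $\Omega_R$ satisfy
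\begin{equation}\label{LED}
\|\pa u(t)\|_{L^2(\Omega_R)}\le C_Re^{-a_Rt}\|\pa u(0)\|_{L^2(\Omega)},\qquad t\ge0,
\end{equation}
with $a_R>0$ (see \cite{MRS,MSj}). With $\Lambda=(1-\Delta_{S^2})^{1/2}$ we put
\[
\|(f,g)\|_{s,N}=\|(f,g)\|_{H^{N+1}\times H^N(\Omega)}
+\|(\Lambda^sf,\Lambda^sg)\|_{H^{N+1}\times H^N(|x|>1)} .
\]

\begin{theorem}\label{T1}
Let $\mathcal K$ be nontrapping, assume \eqref{sym} and \eqref{null}, and let $s>1/2$. There are $N$ and $\ve_0>0$ with the following property. If $f,g$ are smooth, satisfy the compatibility conditions of all orders, and $\ve:=\|(f,g)\|_{s,N}\le\ve_0$, then \eqref{P} has a unique solution $u\in C^\infty([0,\infty)\times\overline\Omega)$. Moreover
\[
\|\pa u\|_{L^\infty_tL^\infty_x}+\|\pa u\|_{L^2_tL^\infty_x}\le C\ve .
\]
\end{theorem}

For $s\le1$ our norm is bounded by \eqref{old}, with $N+2$ in place of $N$. For radial data it is the ordinary Sobolev norm.

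Global existence under the null condition goes back to Christodoulou \cite{Ch} and Klainerman \cite{Kl}; see Sideris and Tu \cite{ST} for several speeds. The exterior problem was solved in \cite{MS,MNS}, and Katayama and Kubo \cite{KK} gave a proof without the scaling field. All these works assume spatial decay of the data. Without an obstacle and for one speed, the weights were lowered in \cite{PS,FM,GY}. The closest result is due to Zhang and Zhou \cite{ZZ}. They treat a scalar equation on $\R^3$ without weights, assuming that $(\nabla f,g)\in H^{5/2+}$ and $\Lambda^{2+}(\nabla f,g)\in H^{1/2+}$, with a smallness condition.

Theorem \ref{T1} uses many more ordinary derivatives than \cite{ZZ}: our $N$ depends on $s$ and $\mathcal K$, and is not optimized. It also does not cover the trapping obstacles allowed in \cite{LNS}. We leave that case open.

\subsection{The endpoint}

The range of $s$ in Theorem \ref{T1} cannot be enlarged.

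\begin{theorem}\label{T2}
There is a system with speeds $1$ and $1/2$, satisfying \eqref{sym} and \eqref{null}, with the following property. For every obstacle, every $N$ and every $\ve>0$, there are $f,g\in C_0^\infty(\Omega)$ with $\|(f,g)\|_{1/2,N}\le\ve$ for which \eqref{P} has no global smooth solution.
\end{theorem}

The number $1/2$ is the trace exponent for great circles of $S^2$. A fast ray can be guided along the equator of a slow wave front, where it sees only the trace of the slow wave.

Unweighted data give no rate of decay in time. The usual argument, which lets the highest energy grow slowly, is therefore unavailable, and we need estimates without loss both at infinity and near the obstacle. At infinity we use energy weights which decrease along all curves with velocity near a given one. Near the obstacle we construct one scalar differential multiplier which serves all speeds, and which is therefore stable under the quasilinear coupling.

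Several ideas come from earlier work. Weights along light cones are due to Alinhac \cite{Al} and Lindblad and Rodnianski \cite{LR}. Null form estimates by superposition of spherical waves go back to Klainerman and Machedon \cite{KM}, and we use the standard transfer principle of $X^{s,b}$ theory. For angular regularity in place of decay, see \cite{St,ZZ}. Escape functions and the associated higher order multipliers are due to Morawetz, Ralston and Strauss \cite{MRS}. Theorem \ref{T2} uses Nirenberg's substitution $1-e^{-z}$ and Gaussian beams \cite{Ra}; compare the instability argument in \cite{AZ}.

\subsection{Notation}

We write $r=|x|$, $\pa=(\pa_t,\nabla)$, $\Box_c=\pa_t^2-c^2\Delta$ and $\Box u=(\Box_{c_I}u_I)_I$. Integrals, $\|\cdot\|_2$ and Sobolev norms of solutions refer to space-time, unless a time is fixed. The dual variable is $\zeta=(\tau,\xi)$. On the cone $\cC_c=\{|\tau|=c|\xi|\}$ the group velocity is $\bv(\zeta)=-c^2\xi/\tau$.

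We denote by $w_\la=P_\la w$, $\la\in2^{\mathbb Z}$, the space-time Littlewood--Paley pieces. A function has \emph{frequency $\la$} if its spectrum lies in $|\zeta|\sim\la$. It has \emph{degree $\le L$} if it contains only spherical harmonics of degree $\le L$. For $O\in SO(3)$, $|O|$ is the angle and $w^O(t,x)=w(t,Ox)$. We put $A_R=\{R\le\jb x<2R\}$ for dyadic $R\ge1$, and $\omega_\kappa(z)=\kappa^4\jb{\kappa z}^{-5}$ on $\R^4$.

We may assume $1/2<\sigma<s<3/5$. The constants $0<\theta\ll\beta\ll1$ depend only on the speeds, and $\delta>0$ is small. Section 2 contains the estimates for Theorem \ref{T1}, which is proved in Section 3. Theorem \ref{T2} is proved in Section 4.

\section{Several estimates to prove Theorem \ref{T1}}

\subsection{Null forms}

We call $\cB_I(a,b)=B_I^{JKjk}\pa_ja_J\pa_kb_K$ \emph{admissible} if its coefficients satisfy \eqref{null}. This class is preserved by rotations and by exchanging $a$ and $b$. After symmetrizing $Q$ in $k,l$, the nonlinearity is $F(u,u)$, where
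\[
F(a,b)=\cB^0(a,b)+\gamma^{kl}(a)\pa_k\pa_lb,\qquad
\gamma^{kl}(a)=(Q_I^{JKjkl}\pa_ja_J)_{I,K}.
\]
The matrices $\gamma^{kl}=\gamma^{lk}$ are symmetric.

\begin{lemma}\label{alg}
For real $a$, the expressions $\gamma^{kl}(a)\pa_k\pa_lb$, $\gamma^{kl}(\pa_ka)\pa_lb$ and $\gamma^{kl}(a)\pa_kb\cdot\pa_l\bar b$ are finite sums of terms $\cB(a,\pa b)$, $\cB(\pa a,b)$ and $\operatorname{Re}\cB(a,b)\cdot\pa\bar b$ respectively, with $\cB$ admissible.
\end{lemma}

\begin{proof}
Fix $I,J,K$ with equal speeds $c$, and let $\mathsf m=\operatorname{diag}(1,-c^2,-c^2,-c^2)$. By \eqref{null}, $Q^{jkl}\zeta_j\zeta_k\zeta_l=\mathsf m(\zeta,\zeta)n^l\zeta_l$ for some $n$. The tensor $R^{jkl}=Q^{jkl}-\frac12(\mathsf m^{jk}n^l+\mathsf m^{jl}n^k)$ has zero symmetrization. Hence
\[
Q^{jkl}=\tfrac12(B^{jk,l}+B^{jl,k}),\qquad B^{jk,l}=\mathsf m^{jk}n^l+\tfrac23(R^{jkl}-R^{kjl}).
\]
Each $B^{jk,l}$ is null in $j,k$, and the symmetry in $I,K$ is kept. This gives the first and third claims. For the second, apply the same formula to the symmetrization of $Q$ in $j,k$.
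\end{proof}

\subsection{Function spaces}

For $V\ge0$ put $V^\sharp(z)=\sup_{|z'|<1}V(z+z')$ and
\[
[V]_\bv=\sup\Big\{\int_\R V(t,x(t))\,dt:\ x(\cdot)\text{ Lipschitz},\ |\dot x-\bv|\le\beta\Big\}.
\]
Fix a speed $c$. For $\zeta\in\cC_c\setminus0$ let
\[
\|w\|_{T_\zeta}^2=\sup_{[V]_{\bv(\zeta)}\le1}\int V|w|^2,\qquad
\|w\|_{T^\sharp_\zeta}^2=\sup_{[V^\sharp]_{\bv(\zeta)}\le1}\int V|w|^2 .
\]
For $\phi=t\pm|x-y|/c$ the tangential derivatives are $\bar\pa w=\pa w-(\pa\phi)\pa_tw$. We put
\[
\|w\|_{\rm fl}=\sup_{y,\pm,j}\|\bar\pa w\|_{L^2(j<\phi<j+1)},\qquad
\|w\|_{\rm le}=\sup_j\|w\|_{L^2(j<t<j+1)}+\sup_{y,\,R\ge1}\frac{\|w\|_{L^2(|x-y|<R)}}{R^{1/2}} .
\]
Let $M_\zeta$ be the multiplier given by a bump, radial about $\zeta$, equal to $1$ on $B(\zeta,\theta|\zeta|)$ and supported in the double ball. Let $\Pi_d$ be the sharp cutoff to $d\le||\tau|-c|\xi||<2d$. For $w$ of frequency $\la$ we define
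\begin{align*}
\|w\|_Y&=\sup_\zeta\|M_\zeta w\|_{T_\zeta}+\sup_{d}d^{1/2}\|\Pi_dw\|_2,\\
\|w\|_X&=\sup_\zeta\big(\|M_\zeta w\|_{T^\sharp_\zeta}+\la^{-1}\|M_\zeta w\|_{\rm fl}\big)
+\jb\la^{-1}\sup_dd^{1/2}\|\Pi_dw\|_2+\jb\la^{-2}\|\Box_cw\|_2 ,\\
\|w\|_{X^\sigma}&=\|w\|_X+\sup_O|O|^{-\sigma}\|w^O-w\|_X ,
\end{align*}
and $Y^\sigma$ in the same way. Each component of a vector is measured with its own speed.

The norms $X,Y$ are invariant under translations and rotations. Thus convolution with an $L^1$ kernel is bounded on them. A derivative costs a factor $\la$, also in $X^\sigma$ and $Y^\sigma$. The norm $Y$ scales like $L^\infty L^2$.

A rotation invariant multiplier splits $w=w^h+w^e$, where the spectrum of $w^e$ is at distance $\gtrsim\theta\la$ from $\cC_c$. The part $w^h$ is a sum of $O(1)$ \emph{waves} $w^i=K_i*M_{\zeta_i}w$, with Schwartz kernels $K_i$ at scale $1/\la$. We have
\begin{gather}
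\|w^e\|_2\ls\min\big(\la^{-1/2}\|w\|_Y,\ \min(1,\la)^{-1/2}\|w\|_X\big),\label{ell}\\
\|w\|_{L^\infty L^2}+R^{-1/2}\|w\|_{L^2(|x-y|<R)}\ls\|w\|_Y,\qquad
\|w\|_{\rm le}+\la^{-1}\|w\|_{\rm fl}\ls\|w\|_X,\label{le}\\
\|w\|_Y\ls\jb\la^2\|w\|_X,\qquad \|w\|_X\ls\|w\|_2,\qquad [\,|w|^\sharp]_\bv\ls\jb\la^4[\,|w|\,]_\bv .\label{XY}
\end{gather}
Indeed, \eqref{ell} is immediate. For \eqref{le}, take for $V$ the indicator of a time interval or of a cylinder, and use Bernstein's inequality for $w^e$. For \eqref{XY}, use $|w|^p\ls\omega_\la*|w|^p$ for $p=1,2$, the bound $[(\omega_\la*V)^\sharp]_\bv\ls\jb\la^4[V]_\bv$, and $V\ls[V^\sharp]_\bv$.

Finally, let $\psi\in L^2$ have spectrum near $\cC_c$. Foliating by $\tau=\pm c|\xi|+\varsigma$ gives, with a sum over the two signs understood,
\begin{equation}\label{fol}
\psi=\int e^{i\varsigma t}\psi_\varsigma\,d\varsigma,\qquad
\psi_\varsigma(t)=e^{\pm ict|\nabla|}\psi_\varsigma(0),\qquad
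\int\|\psi_\varsigma(0)\|_{L^2}d\varsigma\ls\sum_dd^{1/2}\|\Pi_d\psi\|_2 .
\end{equation}

\subsection{Weighted energy estimates}

Let $\zeta\in\cC_c$ with $|\zeta|\sim\la$, and $\bv=\bv(\zeta)$. Let $w$ be $\mathbb C^D$-valued, with spectrum within $O(\theta\la)$ of $\zeta$ and $\pa w\in L^\infty L^2$. Write $w_c$ for its components of speed $c$, and $w_o$ for the others. Let $h^{kl}=h^{lk}$ be real symmetric matrices, small in $L^\infty\cap L^2L^\infty$. Put $Pw=\Box w-h^{kl}\pa_k\pa_lw$, $E_0=\limsup_{t\to-\infty}\|\pa w(t)\|_{L^2}^2$ and
\[
S=|Pw\cdot\pa_t\bar w|+|\pa_kh^{kl}\pa_lw\cdot\pa_t\bar w|
+|\pa_th^{kl}\pa_kw\cdot\pa_l\bar w|+|h^{kl}\pa_kw\cdot\pa_l\bar w| .
\]

\begin{lemma}\label{WE}
{\rm(1)} Let $0\le q\ls1$ and $W:=-(\pa_t+\bv\cdot\nabla)q$. Suppose that $\beta|\nabla q|\le W\ls1$, and that $W(z+z')\ls\jb{\kappa z'}^5W(z)$ for some $\kappa\le\theta\la$. Then
\[
\la^2\int W|w_c|^2\ls E_0+\|\pa w_o\|_2^2+\int qS .
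\]
{\rm(2)} We have $\ \la^2\|w_c\|_{T^\sharp_\zeta}^2+\|w_c\|_{\rm fl}^2\ls E_0+\|\pa w_o\|_2^2+\int S$.
\end{lemma}

\begin{proof}
Put $\mathsf e=\sum|\pa_tw_I|^2+c_I^2|\nabla w_I|^2$ and $\mathsf p=-2\operatorname{Re}\sum c_I^2\pa_t\bar w_I\nabla w_I$. Then
\begin{equation}\label{div}
\pa_t\mathsf e+\nabla\cdot\mathsf p+\pa_kJ^k=O(S),\qquad
J^k=\delta_0^kh^{jl}\pa_jw\cdot\pa_l\bar w-2\operatorname{Re}h^{kl}\pa_lw\cdot\pa_t\bar w .
\end{equation}
In particular $\|\pa w\|_{L^\infty L^2}^2\ls E_0+\int S$.

(1) Multiply \eqref{div} by $q\rho(\epsilon t)$ and integrate. Here $\rho=1$ on $[-1,1]$, $\rho$ is monotone on each side, and $\rho\sim t^{-2}$ at infinity. This factor makes all integrals finite. As $\epsilon\to0$, the terms with $\rho'$ have the good sign or are $O(E_0)$. We write $W$ for $\rho W$. Schur's test gives
\[
\|W^{1/2}(\pa-i\zeta)w\|_2\le C\theta\la\|W^{1/2}w\|_2,
\]
with $C$ independent of $\theta$. For a plane wave of speed $c$ and frequency $\zeta$, one has $\mathsf e=2\tau^2|w|^2$ and $\mathsf p=\bv\mathsf e$. Also $|\pa q|\ls W/\beta$. So the contribution of $w_c$ to $-\int(\pa_tq\,\mathsf e+\nabla q\cdot\mathsf p)$ is $(2\tau^2+O(\theta\la^2/\beta))\int W|w_c|^2$. This absorbs the part of $\pa_kqJ^k$ coming from $w_c$. The remaining terms are $O(\|\pa w_o\|_2^2)$.

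(2) Let $[V^\sharp]_\bv\le1$, and let $0\le V_1\le V^\sharp$ be smooth with compact support. Define
\[
q_0(t,x)=\sup\Big\{\int_t^\infty V_1(t',x(t'))dt':\ x(t)=x,\ |\dot x-\bv|\le\beta\Big\}.
\]
This is a Lipschitz function with values in $[0,1]$. It satisfies $-(\pa_t+\bv'\cdot\nabla)q_0\ge V_1$ whenever $|\bv'-\bv|\le\beta$, that is,
\[
-(\pa_t+\bv\cdot\nabla)q_0\ge V_1+\beta|\nabla q_0| .
\]
So (1) applies to $q=\omega_\kappa*q_0$ with $\kappa=\theta\min(1,\la)$, and $W\ge\omega_\kappa*V_1$. Letting $V_1\uparrow V^\sharp$, we bound $\int(\omega_\kappa*V^\sharp)|w_c|^2$. This controls $\int V|w_c|^2$, because $V\ls\omega_\kappa*V^\sharp$ if $\la\ge1$, and $|w_c|^2\ls\omega_\kappa*|w_c|^2$ if $\la\le1$.

For the flux, take a bounded weight $q=q(\phi)\ge0$ with $0\le-q'\le1$ and $q'=-1$ on $[j,j+1]$. The contribution of $w_c$ is $c^2\int|q'||\bar\pa w_c|^2$. Since $(\pa_k\phi)\pa_tw=\pa_kw-\bar\pa_kw$, we have
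\[
|\pa_kqJ^k|\ls S+|q'||h||\pa w||\bar\pa w| .
\]
The last term integrates to at most $\|h\|_{L^2L^\infty}\|\pa w\|_{L^\infty L^2}\||q'|^{1/2}\bar\pa w\|_2$, and is absorbed.
\end{proof}

Apply (2) with $h=0$ to free waves, after scaling to $\la=1$. With \eqref{fol} we obtain, for $\psi$ of frequency $\la$,
\begin{equation}\label{test}
\|\Pi_d\psi\|_Y\ls d^{1/2}\|\psi\|_2,\qquad \|\psi\|_Y\ls\la^{1/2}\|\psi\|_2 .
\end{equation}

\subsection{Estimates with angular regularity}

In this subsection $a$ is a scalar function of frequency $1$ and speed $c'$. The vector $\bv$ has length $c\ne c'$, where $c$ is one of the speeds. We denote by $B(a,b)=B^{jk}\pa_ja\pa_kb$ a null form for the speed $c'$, and put $\|b\|_*=\|b\|_{\rm fl}+\|\pa b\|_{\rm le}$, with the flux taken for the speed $c'$.

\begin{lemma}\label{deg}
Let $a$ have degree $\le L$, $L\ge1$, and $\|a\|_Y\le1$. Put $\varrho=\min(1,L/R)$.

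{\rm(1)} $\|a\|_{L^2L^\infty(A_R)}\ls R^{1/2}\varrho$, $\ \|a^e\|_{L^2L^\infty(A_R)}\ls\varrho$, and $\|a\|_{L^\infty L^p(A_R)}\ls\varrho^{1-2/p}$ for $p\ge2$.

{\rm(2)} $[\jb x|a|^2]_\bv\ls L$.

{\rm(3)} On $A_R$ we have $|a^h|\ls L^3R^{-1}\log(2R)\sum_\pm H(c't\pm r)$, where $H=H_R$ satisfies $\sum_j\sup_{[j,j+1]}H^2\le1$.

{\rm(4)} $\|B(a,b)\|_{L^2(A_R)}\ls\varrho\log(2R)\|b\|_*$ for every $b$.
\end{lemma}

\begin{proof}
(1) Let $f$ be a function on $\R^3$ with bounded spectrum and degree $\le L$. Then
\begin{equation}\label{sob}
\|f\|_{L^\infty(A_R)}\ls\varrho\|f\|_{L^2}.
\end{equation}
This follows from Bernstein's inequalities on $\R^3$ and on $S^2$, together with $r^2\|f(r\cdot)\|^2_{L^2(S^2)}\le2\|f\|_{L^2}\|\nabla f\|_{L^2}$. Fix a radial Schwartz function $\phi$ with very small Fourier support and $\phi\ge1$ on $r\le2$. Put $\phi_R=\phi(x/R)$. Applying \eqref{sob} to $\phi_Ra$, $a^e$ and $a$, and using \eqref{ell} and \eqref{le}, gives (1).

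(2) For $a^e$, (1) gives the bound $\sum_RR\varrho^2\ls L$. Let $a^i$ be a wave of $a$, with velocity $\bv_i$. Choose orthonormal $\be_1,\be_2$ with $(\bv-\bv_i)\cdot\be_j\ge|c-c'|/\sqrt2$. Since $\jb x\ls\jb{x\wedge\be_1}+\jb{x\wedge\be_2}$, it suffices to treat the weight $\jb{x\wedge\be}$ for $\be=\be_j$.

Take a smooth multiplier which is invariant under rotations about $\be$, equals $1$ on the spectrum of $a^i$, and is supported within $O(\theta)$ of the orbit of that spectrum. Apply it to $a$ and call the result $\tilde a$. Up to an $L^2$ function, $\tilde a$ is a finite sum of waves whose velocities $\bv'$ satisfy $(\bv-\bv')\cdot\be\ge|c-c'|/2$. If $|\dot x-\bv|\le\beta$, the moving slab $\Sigma=\{|\be\cdot(x-x(t))|\le1\}$ therefore has $[1_\Sigma]_{\bv'}\ls1$. Hence $\|\nabla^k\tilde a\|_{L^2(\Sigma)}\ls1$ for $k\le2$.

The azimuthal modes of $\tilde a$ about $\be$ have order $\le L$. Bernstein's inequality on circles and Sobolev's inequality in the meridian plane give
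\[
\jb{x(t)\wedge\be}|\tilde a(t,x(t))|^2\ls L\sum_{k\le2}\|\nabla^k\tilde a(t)\|_{L^2(\Sigma_t)}^2 .
\]
We integrate in $t$. The bound passes to $a^i=K_i*\tilde a$, since the class of curves is translation invariant.

(3) If $\psi$ has frequency $\la\ge1/R$, then \eqref{le} and the small Fourier support of $\phi$ give $\|\Pi_d(\phi_R\psi^h)\|_2\ls\min(R^{1/2},d^{-1/2})\|\psi\|_Y$. So \eqref{fol} yields
\begin{equation}\label{transfer}
\phi_R\psi^h=\int e^{i\varsigma t}\psi_\varsigma\,d\varsigma,\qquad
\int\|\psi_\varsigma(0)\|_{L^2}d\varsigma\ls\log(2+\la R)\|\psi\|_Y .
\end{equation}
For $\psi=a$, the free waves $a_\varsigma$ have degree $\le L$.

Consider one such free wave $\mathsf a$, of unit $L^2$ norm. In terms of spherical Bessel functions,
\[
\mathsf a=\sum_{k\le L}\sum_l\int_{\rho\sim1}e^{\pm ic'\rho t}\alpha_{kl}(\rho)j_k(\rho r)Y_{kl}(x/r)\,d\rho,
\qquad\sum\int|\alpha_{kl}|^2d\rho\ls1 .
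\]
We claim that $\mathsf b_k(\rho):=4\pi\int_0^{CL}j_k(\rho r)^2r^2dr\gtrsim L$ for a fixed large $C$. Put $\mathsf y=zj_k(z)$, $K=k(k+1)$ and $\mathsf H=\mathsf y'^2+(1-K/z^2)\mathsf y^2$. Then $\mathsf H'=2Kz^{-3}\mathsf y^2$ and $\mathsf H(\infty)=1$. So for $z^2\ge2K$ we have $\mathsf H\ge e^{-1}$ and $|\mathsf y\mathsf y'|\le\mathsf H$. The claim follows from $2\int_0^z\mathsf y^2=z\mathsf H-\mathsf y\mathsf y'$.

Let $r_y=|x-y|$. The addition formula
\[
j_0(\rho r_y)=4\pi\sum j_k(\rho r)j_k(\rho|y|)Y_{kl}(x/r)\overline{Y_{kl}(y/|y|)}
\]
shows that $\mathsf a=\int_{|y|<CL}\int e^{\pm ic'\rho t}j_0(\rho r_y)\,\mathsf g\,d\rho\,dy$, where
\[
\mathsf g(\rho,y)=\sum\alpha_{kl}\,\mathsf b_k^{-1}j_k(\rho|y|)Y_{kl}(y/|y|),\qquad \|\mathsf g\|_{L^2}^2\ls L^{-1}.
\]
Thus
\begin{equation}\label{kirch}
\mathsf a=\int_{|y|<CL}\frac{G_y(c't+r_y)-G_y(c't-r_y)}{r_y}\,dy,\qquad
\int\|G_y\|_{L^2(\R)}^2dy\ls L^{-1},
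\end{equation}
and each $G_y$ has bounded spectrum. Put $G^*_y(\varsigma)=\sup_{|\varsigma'-\varsigma|\le2}\sum_{k\le2}|G_y^{(k)}(\varsigma')|$. Then $\sum_j\sup_{[j,j+1]}(G_y^*)^2\ls\|G_y\|_{L^2}^2$.

The integrand in \eqref{kirch} is bounded by $\sum_\pm G_y^*(c't\pm r_y)/\jb{r_y}$. Replacing $\jb{r_y}$ by $\jb x$ costs a factor $L$. Taking the supremum of $G^*_y$ over intervals of length $O(L)$ costs $L^{1/2}$ in $L^2$. Finally $\int\|G_y\|_{L^2}dy\ls L$. With \eqref{transfer} this proves (3).

(4) The gradient of the integrand in \eqref{kirch} is a sum of multiples of the null covectors $\pa(t\pm r_y/c')$, up to an error $O(\sum_\pm G_y^*/\jb{r_y}^2)$. The null condition and the Cauchy--Schwarz inequality give
\[
|B(\mathsf a,b)|^2\ls\int_{|y|<CL}\frac{dy}{\jb{r_y}^2}\cdot
\sum_\pm\int_{|y|<CL}G_y^*(c't\pm r_y)^2\Big(|\bar\pa b|^2+\frac{|\pa b|^2}{\jb{r_y}^2}\Big)dy .
\]
On $A_R$ the first factor is $O(L\varrho^2)$. The space-time integral of the second is $O(L^{-1}\|b\|_*^2)$. So $\|B(\mathsf a,b)\|_{L^2(A_R)}\ls\varrho\|b\|_*$.

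It remains to treat $\pa a^e$ and $\phi_R\pa a^h-\int e^{i\varsigma t}\pa a_\varsigma\,d\varsigma$. The latter consists of $a^h\nabla\phi_R$ and $\int\varsigma e^{i\varsigma t}a_\varsigma\,d\varsigma$. All three functions are $O(1)$ in $L^2$, and have bounded spectrum and degree $\le L+1$. By \eqref{sob}, their products with $\pa b$ are $O(\varrho\|\pa b\|_{\rm le})$ in $L^2(A_R)$.
\end{proof}

\begin{lemma}\label{ang}
Let $\|a\|_{Y^\sigma}\le1$. Then:

{\rm(1)} $\|a\|_{L^2L^\infty}+[\,|a|\,]_\bv\ls1$.

{\rm(2)} $\|B(a,b)\|_{L^2(A_R)}\ls R^{-1/2-\delta}\|b\|_*$.

{\rm(3)} If $\psi$ has speed $c$ and frequency $\la\ge R^{-3/4}$, then
\[
\|a\psi\|_{L^2(A_R)}\ls R^{-1/2-\delta}\log(2+\la)\|\psi\|_Y .
\]
\end{lemma}

\begin{proof}
Let $\mathsf x_L$ be the character of the representation of $SO(3)$ on harmonics of degree $L$. The density $\mathsf x_L^4/(2L+1)$ has mass one, and the mean of $|O|^\sigma$ with respect to it is $O(L^{-\sigma})$. Averaging $a^O$ against it gives a function of degree $\le4L$. Taking dyadic differences, we write $a=\sum_La_L$, where $a_L$ has degree $\le4L$ and $\|a_L\|_Y\ls L^{-\sigma}$.

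Since $1/2<\sigma<3/5$, summing Lemma \ref{deg} (1) and (4) gives (2), the $L^2L^\infty$ bound, and
\begin{equation}\label{L5}
\|a\|_{L^\infty L^p(A_R)}\ls R^{-\sigma},\qquad p=5,\infty .
\end{equation}
In the rest of the proof, $\mathsf a$ is a function as in Lemma \ref{deg}.

For (1) it suffices to show $[\,|\mathsf a|\,]_\bv\ls(L\log2L)^{1/2}$. Given a curve, choose $t_0$ with $x(t_0)\cdot\bv=0$, and put $r_0=|x(t_0)|$. Then $|x(t)|\sim r_0+|t-t_0|$. Where $|t-t_0|\le r_0/\beta$ or $r\le L^8$, we have $\int dt/\jb x\ls\log2L$. There we use Lemma \ref{deg} (2) and the Cauchy--Schwarz inequality. Elsewhere $|\dot r|=c+O(\beta)$, so $c't\pm r$ have derivatives of size $1$ and constant sign on each side of $t_0$. By Lemma \ref{deg} (1) and (3), this part contributes $O(\sum_{R\gtrsim L^8}L^3R^{-1/2}\log2R)=O(1)$.

We turn to (3), with $\|\psi\|_Y=1$. By \eqref{ell} and Bernstein's inequality, $\psi^e$ is $O(1)$ in $L^2L^2$ if $\la\ge1$, and in $L^2L^{10/3}$ if $\la\le1$. So \eqref{L5} handles $\psi^e$. For $\psi^h$, Lemma \ref{deg} (2) and the definition of $T_\zeta$ give
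\begin{equation}\label{b1}
\|\mathsf a\psi^h\|_{L^2(A_R)}\ls L^{1/2}R^{-1/2}.
\end{equation}
For small $L$ we need a gain. Let $\Sigma=A_R\cap\{|c't\pm r-j|\le1\}$. We claim that the free waves in \eqref{transfer} satisfy
\begin{equation}\label{shell}
\|\psi_\varsigma\|^2_{L^2(\Sigma)}\ls R^{15/16}\|\psi_\varsigma(0)\|_{L^2}^2 .
\end{equation}

After a time translation, $|t|\ls R$ on $\Sigma$. Put $\rho=R^{7/8}$, and let $\Sigma'$ be the $\rho$-neighborhood of $\Sigma$. Along a line of speed $c$ we have $\ddot r=(c^2-\dot r^2)/r$. Thus $\dot r$ is monotone, and $\ddot r\gtrsim1/R$ in $\Sigma'$ wherever $|\dot r|$ is close to $c'$. So the line spends a time $O((R\rho)^{1/2})$ in $\Sigma'$.

Majorize $1_\Sigma$ by a weight $W$, the convolution in $x$ of $1_{\Sigma'}$ with a nonnegative band-limited bump of width $\rho$. Split $\psi_\varsigma$ into pieces $\psi_k$ with $\xi$ in small cubes of side $\sim1/\rho$. These are almost orthogonal in $L^2(W)$. Since $R\rho^{-2}\la^{-1}\le1$, for $|t|\ls R$ the function $|\psi_k(t,x)|^2$ is bounded by an average of $|\psi_k(0)|^2$ at scale $\rho$ about $x-t\bv_k$, where $|\bv_k|=c$. Integrating along these lines proves \eqref{shell}.

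Now Lemma \ref{deg} (1) and (3), with \eqref{transfer} and \eqref{shell}, give
\[
\|\mathsf a\psi^h\|_{L^2(A_R)}\ls L^3R^{-1/2-1/32}\log(2R)\log(2+\la R).
\]
We take the smaller of this bound and \eqref{b1}, multiply by $L^{-\sigma}$, and sum over $L$.
\end{proof}

\subsection{Estimates for nonlinear terms}

\begin{lemma}\label{tri}
Let $a,b,\psi$ be vectors of frequencies $\mu,\nu,\la$, with $\mu\|a\|_{X^\sigma}\le1$ and $\nu\|b\|_X\le1$. Let $\cB$ be admissible.

{\rm(1)} We have
\[
\int|\cB(a,b)\cdot\psi|\ls\min(1,\mu,\nu,\la)^\delta\max(1,\mu,\nu,\la)^8\|\psi\|_Y .
\]
{\rm(2)} Suppose that $\nu\sim\la\gtrsim1$, and that the spectra of $b$ and $\psi$ lie within $O(\theta\la)$ of the same cone $\cC_c$. Then
\[
\int|\cB(a,b)\cdot\psi|\ls\mu^{1/2}\jb\mu^8\min(\|\psi\|_X,\|\psi\|_Y).
\]
\end{lemma}

\begin{proof}
We fix the indices $I,J,K$ of $\psi,a,b$. Rescaling to $\mu=1$ produces a factor $\mu^{1/2}$. The norms ${\rm fl}$ and ${\rm le}$ are not scale invariant, and each costs at most $\jb\mu^{1/2}$. Passing from $X$ to $Y$ costs the factors in \eqref{XY}.

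(1) We work in the rescaled variables, and put $\nu_0=\min(\nu,\la)$. Estimate the one of $\pa b,\psi$ with lower frequency in $L^\infty$, and the other two factors by \eqref{le}. This bounds the integral over $A_R$ by $R\nu_0^{3/2}$.

If $\nu_0\ge R^{-3/4}$, the same integral is $O(R^{-\delta}\log(2+\nu+\la))$. Indeed, we use Lemma \ref{ang} (2) if $c_I=c_J=c_K$. We use Lemma \ref{ang} (3) for $\pa a\,\pa b$ if $c_J\ne c_K$, and for $\pa a\,\psi$ if $c_J\ne c_I$. The third factor is $O(R^{1/2})$ in $L^2(A_R)$. Summing over $R$ gives $\min(1,\nu_0)^{\delta'}\log(2+\nu+\la)$ for some $\delta'>0$. Undoing the scaling proves (1), after decreasing $\delta$.

(2) Components of $b$ or $\psi$ of speed different from $c$ are spectrally away from their own cone. They lie in $L^2$, as do $b^e$ and $\psi^e$. A term with such a factor is bounded by placing the other high frequency factor in ${\rm le}$, and using
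\begin{equation}\label{l2}
\Big(\sum_j\|\pa a\|^2_{L^\infty(j<t<j+1)}\Big)^{1/2}\ls\jb\mu^{1/2}\|\pa a\|_{L^2L^\infty}\ls\mu\jb\mu^{3}.
\end{equation}
So let $b$ and $\psi$ be waves of speed $c$. If $c_J=c$, we use Lemma \ref{ang} (2) and \eqref{le}. If $c_J\ne c$, then Lemma \ref{ang} (1) and \eqref{XY} give $[\,|\pa a|^\sharp]_\bv\ls\mu^{1/2}\jb\mu^6$ for $|\bv|=c$. We conclude by the Cauchy--Schwarz inequality with weight $|\pa a|$ and the definition of $T^\sharp_\zeta$.
\end{proof}

\subsection{Estimates near the obstacle}

For a polynomial $a(x,\omega)$ in $\omega\in\R^3$, a point $x\in\pa\Omega$ and $\omega'\perp\bn$, put
\[
b(x,\omega')=\frac{a(x,\omega'+y\bn)-a(x,\omega'-y\bn)}{2y},\qquad y^2=1-|\omega'|^2 .
\]
This is a polynomial in $\omega'$. It is thus also defined for $|\omega'|>1$.

\begin{lemma}\label{esc}
If $\mathcal K$ is nontrapping, there is a real polynomial $a(x,\omega)$ in $\omega$, with smooth coefficients supported in $r\le21$, with the following properties. We have $b\ge0$ for all $\omega'$. For $x\in\overline\Omega$ and $|\omega|=1$, we have $\omega\cdot\nabla_xa>0$ if $r\le20$, and $\omega\cdot\nabla_xa\ge0$ if $x\cdot\omega\ge0$.
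\end{lemma}

\begin{proof}
We use a standard construction of Lyapunov functions for cone fields (cf.\ \cite{Su}). Let
\[
Z=(\overline{\Omega_{22}}\times S^2)\cup(\pa\Omega\times\{|\omega|\le1\}).
\]
For $z=(x,\omega)\in Z$ let $\mathcal F(z)$ be the convex hull of $(\omega,0)$, included if $|\omega|=1$, and $(0,\bn)$, included if $x\in\pa\Omega$. This field has closed graph.

Along a trajectory of $\dot z\in\mathcal F(z)$ we have $\dot x=\vartheta\omega$ and $\dot\omega=(1-\vartheta)\bn$, with $0\le\vartheta\le1$. Extending $\bn$ smoothly, we get $(\omega\cdot\bn)^{\displaystyle\cdot}\ge1-C\vartheta$. If the trajectory were defined on all of $\R$, then $t=\int\vartheta$ would be unbounded in both directions, and $x$ would be a bounded ray in the time $t$. So there is no such trajectory.

Define $\mathcal F^\epsilon(z)=\operatorname{conv}\bigcup_{|z'-z|\le\epsilon}\mathcal F(z')$ on the closed $\epsilon$-neighborhood of $Z$. By the Arzel\`a--Ascoli theorem and convexity, its trajectories have bounded duration if $\epsilon$ is small. Let $a_0(z)$ be the greatest duration of a trajectory ending at $z$; this is upper semicontinuous. For $z\in Z$, $V\in\mathcal F(z)$, $|z'|\le\epsilon/2$ and $0<\varsigma\le\epsilon/2$, we have
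\[
a_0(z+z'+\varsigma V)\ge a_0(z+z')+\varsigma .
\]
Mollify $a_0$ and approximate the result in $C^1$ by a polynomial $a_1$. Then $\omega\cdot\nabla_xa_1>0$ on $\overline{\Omega_{22}}\times S^2$, and $\bn\cdot\nabla_\omega a_1>0$ on $\pa\Omega\times\{|\omega|\le1\}$. Hence the function $b$ associated with $a_1$ is positive for $|\omega'|\le1+2\epsilon'$, for some $\epsilon'>0$.

Add to $a_1$ the term $(\omega\cdot\bn)(|\omega'|/(1+\epsilon'))^{2k}$, cut off near $\pa\Omega$, where $\omega'=\omega-(\omega\cdot\bn)\bn$. This adds $(|\omega'|/(1+\epsilon'))^{2k}$ to $b$, so $b\ge0$ everywhere for large $k$. It changes $\omega\cdot\nabla_xa_1$ on $|\omega|=1$ by only $O(k(1+\epsilon')^{-2k})$. Finally, subtract a constant which makes the function negative on $\overline{\Omega_{22}}\times S^2$, and multiply by a nonincreasing cutoff in $r$ which equals $1$ for $r\le20$ and $0$ for $r\ge21$.
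\end{proof}

An \emph{incoming cutoff} for the speed $c$ is an operator $\mathcal I=\varphi_0(x)p(-i\pa)P_{\ge\la_1}$ of the following kind. The symbol $p$ is smooth, homogeneous of degree $0$, and supported in a cone of aperture $\ll\theta$ about some $\zeta\in\cC_c$. For some unit vector $\be$,
\[
\bv(\zeta)\cdot\be\ge2c/3,\qquad \varphi_0\in C_0^\infty(\{19<r<22,\ x\cdot\be<-10\}).
\]
From now on $\chi(t)=\chi_0(t-T)$, where $\chi_0$ is a fixed smooth function equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. All constants are independent of $T$.

\begin{lemma}\label{loc}
Let $\mathcal K$ be nontrapping and $m$ be large. Let $u\in H^{m+2}(\R\times\Omega_{23})$ solve $\Box u=\chi F(u,u)+G_0$ with $u|_{\pa\Omega}=0$. Suppose that
\[
\|G_0\|_{H^m}\le\cE\le\cM,\qquad \|u\|_{H^{m+1}(\R\times\Omega_{23})}\ls\cM,
\]
with $\cM$ small. Put $V_I=(\varphi_1\pa^\alpha u_I)_{|\alpha|=m+1}$, extended by zero, where $\varphi_1\in C_0^\infty(r<23)$ equals $1$ for $r\le22$.

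There are finitely many incoming cutoffs $\mathcal I_{I,j}$ for the speeds $c_I$ such that, for every $\eta>0$ and all large $\la_1$,
\[
\|u\|_{H^{m+1}(\R\times\Omega_4)}\le C\sum\|\mathcal I_{I,j}V_I\|_2+\eta\cM
+C_{\eta,\la_1}\big(\cE+\cM^{3/2}+\|u\|_{L^2(\R\times\Omega_{23})}\big).
\]
The constant $C$ and the symbols $\varphi_0,p$ do not depend on $\eta$ or $\la_1$.
\end{lemma}

\begin{proof}
We call a quantity \emph{negligible} if it is bounded by the last two terms, for every $\eta$. By interpolation, the norms of derivatives of $u$ of order $\le m$, in the interior and on the boundary, are negligible.

\emph{Step 1: the multiplier identity.}
Let $X=X^j(x)\pa_j$, $0\le j\le 3$, be a real vector field supported in $r\le21$. For real scalar $w$, with $\mathsf m$ as in Lemma \ref{alg},
\begin{multline}\label{mult}
\int2\Box_cw\,Xw=\int\Big(2c^2\pa_jw\,\nabla X^j\cdot\nabla w+(\operatorname{div}X)\mathsf m(\pa w,\pa w)\Big)\\
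+\int_{\R\times\pa\Omega}\Big(2c^2\pa_\bn w\,Xw+(X\cdot\bn)\mathsf m(\pa w,\pa w)\Big).
\end{multline}
Let $h=\chi\gamma(u)$ and let $w$ be a vector. Since $X$ is scalar and $h$ is symmetric, integration by parts gives
\begin{equation}\label{pert}
\Big|\int h^{kl}\pa_k\pa_lw\cdot Xw\Big|\ls\cM\big(\|\pa w\|^2_{L^2(\R\times\Omega_{22})}+\|\pa w\|_{L^2(\R\times\pa\Omega)}^2\big).
\end{equation}
First take $X=\bn$ on $\pa\Omega$, and let $w$ be obtained from $u$ by applying $m$ vector fields tangent to $\R\times\pa\Omega$. Then $w$ vanishes on the boundary, and $\Box w-h^{kl}\pa_k\pa_lw=O(\cM)$ in $L^2$. So $\|\pa_\bn w\|_{L^2(\R\times\pa\Omega)}\ls\cM$. The equation gives the higher normal derivatives. Therefore
\begin{equation}\label{trace}
\|\pa^\alpha u\|_{L^2(\R\times\pa\Omega)}\ls\cM,\qquad|\alpha|\le m+1 .
\end{equation}

\emph{Step 2: one multiplier for all speeds.}
Choose polynomials $\ell_c$ with $\ell_c(c'^{-2})=\delta_{cc'}$, where $c,c'$ run over the distinct speeds. With $a$ from Lemma \ref{esc}, put
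\[
A(x,\zeta)=-\tau^{2m+1}\sum_c\ell_c(|\xi|^2/\tau^2)\,a(x,-c\xi/\tau).
\]
For large $m$ this is a homogeneous polynomial of degree $2m+1$. By polarization,
\[
A=\sum_i(X_i(x)\cdot\zeta)\,q_i(\zeta)^2
\]
with real constant coefficient forms $q_i$ of degree $m$. Apply \eqref{mult} with $X=X_i$ to all components of $w=q_i(\pa)u$, and sum. Here $\Box w-h^{kl}\pa_k\pa_lw=O(\cE+\cM^2)$ in $L^2$. By \eqref{pert} and \eqref{trace}, the left side is $O(\cE\cM+\cM^3)$. On the right side the components decouple. We fix one, $u_I$, of speed $c$.

\emph{Step 3: the boundary term.}
Use the boundary condition and the equation to eliminate normal derivatives. On the boundary, each $\pa^\alpha u_I$ with $|\alpha|=m+1$ is then a tangential operator of order $m$ applied to $\pa_\bn u_I$, up to a negligible error. The principal symbol of this operator is
\[
i^m\frac{\zeta_+^\alpha-\zeta_-^\alpha}{2y},\qquad \zeta_\pm=(\tau,\xi'\pm y\bn),\qquad y^2=\tau^2/c^2-|\xi'|^2 .
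\]
The bilinear form belonging to the boundary integrand in \eqref{mult} vanishes on $(\zeta_+,\zeta_-)$. On $(\zeta_\pm,\zeta_\pm)$ it equals $\pm2c^2y\,X\cdot\zeta_\pm$. So the boundary term is a quadratic form of order $m$ in $\pa_\bn u_I$, with principal symbol
\[
c^2\,\frac{A(x,\zeta_+)-A(x,\zeta_-)}{2y}=c^3\tau^{2m}b(x,-c\xi'/\tau)\ge0 .
\]
This is a polynomial identity, so it holds for $y^2<0$ as well. By G\aa rding's inequality and \eqref{trace}, the boundary term is bounded below by minus the square of a negligible quantity.

\emph{Step 4: the interior term.}
This term is $\int\mathcal Q_x(V)$, where $V=V_I$ and $\mathcal Q_x$ is a quadratic form. For unit $\zeta\in\cC_c$ and $\omega=-c\xi/\tau$,
\[
\mathcal Q_x((\zeta^\alpha))=2c^2\xi\cdot\nabla_xA=2c\,\tau^{2m+2}\omega\cdot\nabla_xa .
\]
This is positive for $r\le20$. It can be negative only if $20\le r\le21$ and $x\cdot\omega\le0$. At such a point, the unit vector $\be$ in the direction of $\omega-x/r$ satisfies $\omega\cdot\be\ge2^{-1/2}$ and $x\cdot\be<-14$. By compactness there are finitely many incoming symbols such that
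\begin{equation}\label{symb}
\mathcal Q_x((\zeta^\alpha))+C\sum_j\varphi_{0,j}(x)^2p_j(\zeta)^2\ge c_0\varphi_2(x)^2,
\qquad x\in\overline\Omega,\ \zeta\in\cC_c,\ |\zeta|=1 .
\end{equation}
Here $c_0>0$, and $\varphi_2$ is a cutoff equal to $1$ for $r\le4$.

We now argue as in compensated compactness \cite{Ta}. The vector $V$ has three properties:
\begin{itemize}
\item $\pa_jV_{\alpha'+e_k}-\pa_kV_{\alpha'+e_j}=O(\cM)$ in $H^{-3/4}(\R^4)$, by \eqref{trace};
\item $V_{\alpha''+2e_0}-c^2\sum_{j\ge1}V_{\alpha''+2e_j}=O(\cE+\cM^2)$ in $L^2$, by the equation;
\item $\|V\|_{H^{-1}}$ is negligible.
\end{itemize}
They persist when $V$ is multiplied by a smooth function of $x$. Up to a negligible error in $L^2$, the Fourier transform of such a product is therefore a scalar multiple of $(\zeta^\alpha)_\alpha$, supported in $|\zeta|\ge2\la_1$ and in an arbitrarily narrow conic neighborhood of $\cC_c$.

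Take a fine quadratic partition of unity in $x$, freeze the coefficients on each piece, and apply Plancherel's theorem and \eqref{symb}. The commutators of the partition with $p_j(-i\pa)P_{\ge\la_1}$ are $O(\la_1^{-1})$ on $L^2$. We obtain
\[
c_0\|\varphi_2V\|_2^2\le\int\mathcal Q_x(V)+C\sum_j\|\mathcal I_{I,j}V\|_2^2+(\text{negligible})^2 .
\]
Summing over $I$ and using Steps 2 and 3 completes the proof.
\end{proof}

\section{Continuity argument to prove Theorem \ref{T1}}

Fix $m\ge40s/(s-\sigma)$ so large that Lemma \ref{loc} applies. Let $\varphi,\tilde\varphi$ be radial cutoffs. The first vanishes for $r\le2$ and equals $1$ for $r\ge3$. The second vanishes for $r\le1$ and equals $1$ for $r\ge3/2$.

Let $G_0\in C_0^\infty((0,1)\times\overline\Omega)$, and let $u$ be a smooth solution of
\begin{equation}\label{cut}
\Box u=\chi F(u,u)+G_0\ \text{ in }\R\times\Omega,\qquad u|_{\pa\Omega}=0,\qquad u=0\ \text{ for }t\le0 .
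\end{equation}
We put $v=\varphi u$, $\tilde v=\tilde\varphi u$ and
\begin{align*}
\cN_n(U)&=\sup_{\la\le1}\la\|U_\la\|_X+\Big(\sum_{\la>1}\la^{2n+2}\|U_\la\|_X^2\Big)^{1/2},\\
\cE&=\|G_0\|_{H^m}+\sup_O|O|^{-s}\|(\varphi G_0)^O-\varphi G_0\|_{H^{20}},\qquad
\cL=\|u\|_{H^{m+1}(\R\times\Omega_4)},\\
\cM&=\cE+\cL+\cN_m(v)+\sup_O|O|^{-s}\cN_{20}(v^O-v).
\end{align*}
The function $\Box u$ has compact support. By \eqref{LED}, commutation with $\pa_t$ and elliptic regularity, all derivatives of $u$ decay exponentially in time on bounded sets. Hence $\Box v$ is a Schwartz function. Lemma \ref{WE} with $h=0$ and \eqref{test} then show that $\cM$ is finite. They also show that $\cM$ depends continuously on $(\Box u,G_0)\in C_0^\infty$.

\begin{proposition}\label{prop}
If $\cM$ is small enough, the following estimates hold uniformly in $T$.

{\rm(1)} $\cM\ls\cE+\cL+\cM^{3/2}$.

{\rm(2)} Let $\mathcal I$ be an incoming cutoff for the speed $c_I$, and $\eta>0$. If $\la_1$ is large, then $\|\mathcal IV_I\|_2\le\eta\cM+C_\eta(\cE+\cM^{3/2})$.

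{\rm(3)} $\|u\|_{L^2(\R\times\Omega_{23})}\ls\cE+\cM^2$.

{\rm(4)} $\cM\le C_0(\cE+\cM^{3/2})$.
\end{proposition}

\subsection{Proof of Theorem \ref{T1}}

Take $N=m+2$. We use the local theory for \eqref{P} (see \cite{KSS1}): small compatible data give a smooth solution on $[0,1]$, with norm $O(\ve)$ in $H^{m+2}$. Solutions are unique, have finite propagation speed, depend continuously on the source, and persist while $\pa u$ remains small in $C^{20}$.

For $0\le t\le1$ and large $r$, the local solution $u^{\rm loc}$ agrees with the solution $u^*$ on $\R^3$ with data $(\varphi f,\varphi g)$. On harmonics of degree $k$, the operator $w\mapsto w^O-w$ has norm at most $\min(2,k|O|)$. The usual energy estimate for differences thus gives $\|u^{*O}-u^*\|_{H^{22}}\ls\ve|O|^s$ on $[0,1]\times\R^3$.

Let $\chi_*(t)$ be $0$ for $t\le1/3$ and $1$ for $t\ge2/3$. Put
\[
G_*=\Box(\chi_*u^{\rm loc})-F(\chi_*u^{\rm loc},\chi_*u^{\rm loc}).
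\]
Let $G_0$ be $G_*$ multiplied by a radial cutoff to a large ball. Then $\cE\ls\ve$, uniformly in the radius.

For $T\ge1$ consider \eqref{cut} with source $\vartheta G_0$, $0\le\vartheta\le1$. The quantity $\cM$ is continuous in $\vartheta$ as long as the solution exists, and it vanishes at $\vartheta=0$. If $\ve$ is small, (4) shows that $\cM\le C\ve$ throughout. By \eqref{coef} below, \eqref{l2} and Sobolev's inequality, $\pa u$ is then $O(\ve)$ in $C^{20}\cap L^2L^\infty$. So the solution exists up to $\vartheta=1$. Let the radius and $T$ tend to infinity. By finite propagation speed, these solutions define a global smooth continuation of $u^{\rm loc}$, with the stated bounds. \qed

\subsection{Proof of Proposition \ref{prop}}

By \eqref{le}, almost orthogonality and Bernstein's inequality, $\|\pa v\|_{H^m(\R\times\{r<23\})}\ls\cN_m(v)$. With Poincar\'e's inequality,
\begin{equation}\label{M23}
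\|u\|_{H^{m+1}(\R\times\Omega_{23})}\ls\cM .
\end{equation}
The difference $\tilde v-v$ is supported in $r\le3$ and is $O(\cL)$ in $H^{m+1}$. By \eqref{XY}, $\tilde v$ satisfies the same two bounds as $v$ in the definition of $\cM$. We interpolate them, using $\min(\jb\mu^{-m},|O|^s)\le|O|^\sigma\jb\mu^{-40}$. This gives
\begin{equation}\label{coef}
\mu\|a_\mu\|_{X^\sigma}\ls\cM\jb\mu^{-40}\qquad\text{for }a=v,\ \tilde v,\text{ and their rotations.}
\end{equation}

On $\R^{1+3}$ we have
\begin{gather}
\Box v=\chi F(\tilde v,v)+\varphi G_0+G_1,\label{eqv}\\
G_1=[\Box,\varphi]u+\chi\big(\varphi F(u,u)-F(\tilde v,v)\big).\notag
\end{gather}
The function $G_1$ is supported in $r\le3$. It contains no second derivatives of $u$, since $\tilde v=u$ near the support of $\varphi$. So $\|G_1\|_{H^m}\ls\cL$. Put $G=\varphi G_0+G_1$.

For $U=v^O-v$ and $\tilde U=\tilde v^O-\tilde v$ we have
\begin{equation}\label{eqU}
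\Box U=\chi\big\{F(\tilde v,U)+F(\tilde U,v^O)+(F^O-F)(\tilde v^O,v^O)\big\}+G^O-G .
\end{equation}
Here $F^O$ is the rotated nonlinearity. It satisfies \eqref{null}, and its coefficients differ from those of $F$ by $O(|O|)$.

\subsubsection{The proof of (1)}

We treat two cases together. In the first, $(U,\tilde U)=(v,\tilde v)$, $n=m$ and $\mathcal A=\cM$. In the second, $U,\tilde U$ are as in \eqref{eqU}, $n=20$ and $\mathcal A=|O|^s\cM$; in this case we rename $G^O-G$ as $G$, and likewise for its two parts. Put
\[
E_\la=\la\|U_\la\|_X,\qquad \tilde E_\la=\sum_{\nu\sim\la}\nu\big(\|U_\nu\|_X+\|\tilde U_\nu\|_X\big).
\]

\emph{Decomposition of the equation.}
For $\la>1$ write $a_{\rm lo}=P_{\le\theta\la}a$, $\chi_1=P_{\le\theta\la}\chi$ and $h=\chi_1\gamma(\tilde v_{\rm lo})$. By \eqref{coef} and \eqref{l2}, $h=O(\cM)$ in $L^\infty\cap L^2L^\infty$. For $\la\le1$ put $h=f_1=0$. By Lemma \ref{alg},
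\begin{equation}\label{para}
\Box U_\la=P_\la\big(h^{kl}\pa_k\pa_lU+f_1+f_2+G\big).
\end{equation}
Here $f_1$ is a sum of terms $\chi_1\cB(a_{\rm lo},b)$ with $b\in\{U,\tilde U\}$, where $a$ is one of the functions in \eqref{coef} or a first derivative of one. The remainder $f_2$ is a sum of bounded functions of $t$ times admissible forms of dyadic pieces.

We claim that for $\psi$ of frequency $\la$,
\begin{equation}\label{rem}
\int|f_2\cdot\psi|\le\rho_\la\|\psi\|_Y,\qquad
\rho_\la=C\cM\mathcal A\min(1,\la)^{\delta/3}\jb\la^{-n-10}.
\end{equation}
We apply Lemma \ref{tri} (1) and \eqref{coef} to each pair of frequencies $\mu,\nu$. Including the extra derivative in $F$, the loss is at most $\max(1,\mu,\nu,\la)^9$. For $\la\le1$ all pairs can be summed. For $\la>1$, the terms containing $\chi-\chi_1$ are harmless, since this function is $O(\la^{-k})$ for every $k$. Products of $\chi_1$ and two low frequency factors are annihilated by $P_\la$, and we omit them from $f_2$. Three kinds of terms remain.
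\begin{itemize}
\item In the first case both frequencies are $\gtrsim\theta\la$. We take the lower one, $\mu$, as $a$. The bound is $\cM^2\mu^{-40}\nu^{9-m}$.
\item In the first two terms of \eqref{eqU} we take $b=U$ or $\tilde U$, and $\mu\gtrsim\theta\la$. After summation in $\nu$ the bound is $\cM\mathcal A\mu^{9-40}$.
\item In the third term of \eqref{eqU} both factors satisfy \eqref{coef}, and one has frequency $\gtrsim\theta\la$. The sum is $O(|O|\cM^2\la^{9-40})$.
\end{itemize}
This proves \eqref{rem}.

Next put $g_\la=\|\jb tP_\la(\varphi G_0)\|_2+\|\jb xP_\la G_1\|_2$ for $\la>1$, and $g_\la=\|\varphi G_0\|_2+\|G_1\|_2$ for $\la\le1$. Then
\begin{equation}\label{Gest}
\int|G_\la||\psi|\ls g_\la\|\psi\|_{\rm le}.
\end{equation}
The quantity $\sup_{\la\le1}g_\la+(\sum_{\la>1}\la^{2n}g_\la^2)^{1/2}$ is $O(\cE+\cL)$ in the first case, and $O(|O|^s(\cE+\cL))$ in the second. Since the norms of $\psi$ are translation invariant, \eqref{rem} and \eqref{Gest} persist when the source is convolved with an $L^1$ kernel.

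\emph{The $L^2$ and modulation norms.}
By \eqref{l2} and \eqref{le}, the terms with $h$ and $f_1$ in \eqref{para} are $O(\la\cM\tilde E_\la)$ in $L^2$. By \eqref{test}, $\|P_\la f_2\|_2\ls\la^{1/2}\rho_\la$. Hence
\begin{equation}\label{boxU}
\jb\la^{-1}\|\Box U_\la\|_2\ls\cM\tilde E_\la+\rho_\la+\jb\la^{-1}g_\la .
\end{equation}
We have $\la\|\Pi_dU_\la\|_2\ls d^{-1}\|\Pi_d\Box U_\la\|_2$. To estimate the right side, we test a component of \eqref{para} against $\psi=\Pi_d\psi$ and use \eqref{test}. The terms $f_2$ and $G$ are covered by \eqref{rem} and \eqref{Gest}. For the other two, we use their $L^2$ bound if $d\ge\theta\la$. If $d<\theta\la$, only the parts of $U,\tilde U$ near the cone of $\psi$ contribute, and Lemma \ref{tri} (2) applies with the loss of a factor $\la$. Thus
\begin{equation}\label{modU}
\la\jb\la^{-1}\sup_dd^{1/2}\|\Pi_dU_\la\|_2\ls\cM\tilde E_\la+\rho_\la+g_\la .
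\end{equation}

\emph{The energy norms.}
Let $\zeta\in\cC_c$ with $|\zeta|\sim\la$. Let $M=M_\zeta P_\la$, or more generally $M=K_0*M_\zeta P_\la$ with $K_0$ a Schwartz kernel at scale $1/\la$. Denote the kernel of $M$ by $K$. We apply Lemma \ref{WE} to $w=MU$. Since $U=0$ for $t\le0$, we have $E_0=0$.

For $\la\le1$ we have $h=0$, so we may discard the components $w_o$. For $\la>1$, ellipticity shows that $\|\pa w_o\|_2$ is bounded by the right side of \eqref{boxU}. We have
\[
Pw=[M,h^{kl}]\pa_k\pa_lU+M(f_1+f_2+G).
\]
In the commutator and in $f_1$, we may replace $U$ and $\tilde U$ by their parts within $O(\theta\la)$ of $\zeta$. The commutator equals
\[
-\int_0^1\!\!\int K(y)\,(y\cdot\pa h^{kl})(z-\varsigma y)\,\pa_k\pa_lU(z-y)\,dy\,d\varsigma,
\qquad\int|y||K|\ls\la^{-1}.
\]
By Lemma \ref{alg}, the part of $S$ not involving $f_2$ or $G$ is bounded by averages of terms as in Lemma \ref{tri} (2), with $b$ and $\psi$ translated. The only exception is $\chi_1'\gamma^{0l}(\tilde v_{\rm lo})\pa_lw\cdot\pa_t\bar w$. It is bounded by \eqref{le}, since $\sum_j\sup_{[j,j+1]}|\chi_1'|\ls1$. Summing over the low frequencies by \eqref{coef}, and using \eqref{XY} for $f_2$, we get
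\begin{equation}\label{Sest}
\int S\ls\cM\tilde E_\la^2+(\jb\la^2\rho_\la+g_\la)E_\la .
\end{equation}
Lemma \ref{WE} (2) and \eqref{boxU}--\eqref{Sest} give
\[
E_\la\ls\cM^{1/2}\tilde E_\la+\jb\la^2\rho_\la+g_\la .
\]
Taking the supremum over $\la\le1$ and the weighted square sum over $\la>1$, in both cases, proves (1).

\subsubsection{The proof of (2)}

The function $V_I-(\pa^\alpha v_I)_\alpha$ vanishes near the support of $\varphi_0$. Replacing $V_I$ by $(\pa^\alpha v_I)_\alpha$ therefore costs $O(\la_1^{-1}\cM)$, by the decay of the kernel and \eqref{le}. Each $p(-i\pa)P_\la\la^{-m-1}\pa^\alpha$ is a sum of $O(1)$ multipliers $M$ as above, whose velocities satisfy $\bv\cdot\be\ge c_I/2$. By almost orthogonality it suffices to bound
\[
\sum_{\la\gtrsim\la_1}\la^{2m+2}\|(Mv)_I\|^2_{L^2(-22<x\cdot\be<-10)} .
\]

Let $\kappa$ be large and $\la_1\gg\kappa/\theta$. We use Lemma \ref{WE} (1) with
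\[
q(x)=\int_{x\cdot\be}^\infty\big(1_{[-22,-10]}*\kappa\jb{\kappa\,\cdot}^{-2}\big)(\varsigma)\,d\varsigma .
\]
Then $W\gtrsim1$ on the slab, while $q\ls\kappa^{-1}$ for $r\le4$. Outside $r\le4$, $MG_1$ is $O(\la^{-k}\cL)$ in $L^2(\jb x^2dxdt)$ for every $k$. So $G_1$ contributes only $O((\kappa^{-1}+\la_1^{-1})\cM^2)$ to the weighted sum of the integrals $\int qS$. The other terms in \eqref{Sest} contribute $O(\cE\cM+\cM^3)$. By \eqref{boxU}, the terms $\|\pa w_o\|_2^2$ contribute $O(\cM^4+\la_1^{-2}\cM^2)$. Choosing first $\kappa$ and then $\la_1$ proves (2).

\subsubsection{The proof of (3)}

Let $u^1$ be the forward solution on $\R^{1+3}$ of $\Box u^1=\varphi(\chi F(u,u)+G_0)$. The source is the sum of $\chi F(\tilde v,v)$, of $\varphi G_0$, and of a term supported in $r\le3$ which is $O(\cM^2)$ in $L^2$. By Huygens' principle, the last two contribute $O(\cE+\cM^2)$ to $\|u^1\|_{H^1(\R\times\{r<23\})}$ (see \cite{KSS2}).

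Let $u^2$ be the contribution of $\chi F(\tilde v,v)$. We repeat the proof of (1) with $h=f_1=G=0$, estimating the whole source like the third term of \eqref{eqU}. This gives
\[
\la\|u^2_\la\|_X\ls\cM^2\min(1,\la)^{\delta/3}\jb\la^{-20}.
\]
By \eqref{le}, and Bernstein's inequality for $\la\le1$, we have $\|u^2_\la\|_{H^1(\R\times\{r<23\})}\ls\la\|u^2_\la\|_X$. Summing over $\la$,
\[
\|u^1\|_{H^1(\R\times\{r<23\})}\ls\cE+\cM^2 .
\]
Now $u-\tilde\varphi u^1$ solves the linear Dirichlet problem with source
\[
(1-\varphi)(\chi F(u,u)+G_0)-[\Box,\tilde\varphi]u^1 .
\]
This is supported in $r\le3$ and is $O(\cE+\cM^2)$ in $L^2$. Duhamel's formula, \eqref{LED}, and the inequalities of Young and Poincar\'e prove (3).

\subsubsection{The proof of (4)}

By \eqref{M23}, Lemma \ref{loc} applies. Together with (2) and (3) it gives $\cL\le\eta\cM+C_\eta(\cE+\cM^{3/2})$ for every $\eta>0$. We insert this in (1) and take $\eta$ small. \qed

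\section{Proof of Theorem \ref{T2}}

Let $v_0$ be real and $v_1,w,z$ be complex. We consider
\begin{equation}\label{ex}
\begin{gathered}
\Box_{1/2}v_0=\Box_{1/2}v_1=0,\qquad
\Box_1w=\pa_tv_0\,\Delta w+\pa_tv_1\,\pa_tw,\\
\Box_{1/2}z=(\pa_tz)^2-\tfrac14\nabla z\cdot\nabla z+\pa_tw\,\pa_tz .
\end{gathered}
\end{equation}
As a real system with seven components, this satisfies \eqref{sym} and \eqref{null}. Suppose, for some $N$ and $\ve$, that all data in $C_0^\infty(\Omega)$ with $\|\cdot\|_{1/2,N}\le\ve$ give global smooth solutions. The initial time will be a large number $t_1\ge10$. We show that $v_0$ can guide $w$ while $v_1$ amplifies it, and that $z$ then cannot exist globally.

\subsection{Slow waves with a large trace}

Put $\rho=r-t/2$. Fix $\Phi_0\in C_0^\infty((-1,1))$ such that $H=-\Phi_0'/2$ satisfies $H(0)=1$, $H'(0)=2$ and $H''(0)=4/3$.

The normalized zonal harmonics of even degree have modulus $\sim1$ on the equator, and $\sum1/k=\infty$. So for every $A$ there is a finite real sum $Y=\sum_{k\le K}Y_k$ of even zonal harmonics with $Y=A$ on the equator and $\|\Lambda^{1/2}Y\|_{L^2(S^2)}$ as small as we wish.

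Add to $\Phi_0$ widely dilated bumps supported in $(1,\infty)$, so as to cancel its moments of order $\le K$. The correction can be made arbitrarily small in $H^{N+1}$. The result has the form $\Phi=\Psi^{(K+1)}$ with $\Psi\in C_0^\infty((-1,\infty))$. The outgoing wave
\[
\mathsf v=\sum_kY_k(x/r)\,r^k(r^{-1}\pa_r)^k\big(r^{-1}\Psi^{(K+1-k)}(\rho)\big)
\]
solves $\Box_{1/2}\mathsf v=0$ for $t\ge10$, and it vanishes for $r\le t/2-1$. Evaluate the conserved energies of $\pa_t^j\Lambda^{1/2}\mathsf v$, $-1\le j\le N$, as $t\to\infty$. This shows that at every time $t\ge10$ the data of $\mathsf v$ have norm $O(\|\Phi\|_{H^{N+1}}\|\Lambda^{1/2}Y\|_{L^2})$. We make this norm $\le\ve/4$. For $|\rho|\le1$ we have
\begin{equation}\label{rad}
\pa_t\mathsf v=r^{-1}H(\rho)Y+O(r^{-2}),
\end{equation}
where the error is a polynomial in $1/r$ with smooth coefficients in $(\rho,x/r)$.

Let $v_0$ be such a wave with $A=1$. Put $h=\pa_tv_0$ and $\mathsf c=(1+h)^{1/2}$. Then $|h|+|\pa h|\ls1/t$. We take $v_1=\kappa\mathsf v$ with $\kappa\in\mathbb C$, $|\kappa|\le1$, where $\mathsf v$ is a second such wave with large $A$. Below, $t_1$ and the exponents $C$ may depend on $v_0$ and $N$, but not on $\mathsf v$. The parameter $R$ tends to infinity last.

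\subsection{A guided beam}

The equatorial plane is invariant under the flow of the Hamiltonian $\mathsf c|\xi|$. If $\alpha$ is the angle from $x$ to $\xi$, then
\[
\dot r=\mathsf c\cos\alpha,\qquad\dot\alpha=(\pa_r\mathsf c-\mathsf c/r)\sin\alpha .
\]
By \eqref{rad}, $\mathsf c=1+H(\rho)/t+O(t^{-2})$. Eliminating $\alpha$, we get for small $\rho$ and $\dot\rho$
\[
t\ddot\rho=-\mathsf U'(\rho)+\dot\rho\,\mathsf k(\rho,\dot\rho)+O(1/t).
\]
Here $\mathsf U=\frac34\int_0^\rho(H'-2)=\rho^2/2+O(\rho^3)$, $\mathsf k$ is smooth, and $\mathsf k(0,0)=1$. The error term can be differentiated in $\rho$ and $\dot\rho$. It follows that
\[
\frac d{dt}\big(t\dot\rho^2/2+\mathsf U\big)\ge\dot\rho^2-C|\dot\rho|/t\ge-Ct^{-2}.
\]
Solve backward from $\rho(R)=\dot\rho(R)=0$. If $t_1$ is large, we obtain a ray $(x(t),\xi(t))$ on $[t_1,R]$ with $|\rho|\ls t^{-1/2}$ and $|\dot\rho|\ls t^{-1}$. We normalize $|\xi(t_1)|=1$.

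The linearized flow along this ray is $O(R^C)$. Indeed, a variation $\mathsf d$ of $\rho$ satisfies
\[
t\ddot{\mathsf d}=-(1+O(t^{-1/2}))\mathsf d+O(\dot{\mathsf d}),
\]
so the logarithmic derivative of $t\dot{\mathsf d}^2+\mathsf d^2$ is $O(1/t)$. The variations of the azimuth and of $\log|\xi|$ follow by integration, and $\frac d{dt}\log|\xi|=O(1/t)$. The transverse variations of $(x_3/t,\xi_3/|\xi|)$ solve a linear system with coefficients $O(1/t)$, since $\pa_3^2\mathsf c=O(t^{-2})$ on the ray.

Let $(X,\Xi)$ be the matrix solution of the linearized flow with value $(I,iI)$ at $t_1$. Symplectic invariance gives $\operatorname{Im}(\Xi X^{-1})=(XX^*)^{-1}$ and $\|X^{-1}\|\le\|\Xi\|$. With $y=x-x(t)$, form the first order Gaussian beam \cite{Ra}
\[
w^0=\mathsf a(t)\,\varphi_3(y)\exp\big(i\la(\xi(t)\cdot y+\tfrac12y\cdot\Xi X^{-1}y)\big).
\]
Here $\varphi_3$ is a cutoff to $|y|<1$, equal to $1$ near $0$, and $\mathsf a$ solves the transport equation on the ray. The eikonal equation holds up to $O(R^C|y|^3)$, and the transport equation up to $O(R^C|y||\mathsf a|)$. The imaginary part of the phase is at least $R^{-C}|y|^2$. For $\la=R^{C_1}$ with $C_1$ large, we therefore have
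\[
\|(\Box_1-h\Delta)w^0(t)\|_{L^2}\le R^C\la^{-1/2}\|\pa w^0(t)\|_{L^2},
\]
where $C$ does not depend on $C_1$. Normalize $\|\pa w^0(t_1)\|_{L^2}=1$. The energy inequality gives $R^{-C}\le\|\pa w^0(t)\|_{L^2}\le R^C$, and the same holds for $\pa_tw^0$.

Let $w_\kappa$ solve the equation for $w$ in \eqref{ex}, with the Dirichlet condition and the data of $w^0$ at $t_1$. It is entire in $\kappa$. By \eqref{rad},
\[
p(t):=\frac12\int_{t_1}^t\pa_t\mathsf v(t',x(t'))\,dt'=A\log t+O_{\mathsf v}(1).
\]
For imaginary $\kappa$, the term $\kappa\pa_t\mathsf v\,\pa_tw$ does not affect the energy identity. Also $|\pa_t\mathsf v-2\dot p|\le C_{\mathsf v}|y|$. Thus $\|\pa(w_\kappa-e^{\kappa p}w^0)\|_{L^2}\le C_{\mathsf v}R^C\la^{-1/2}$ on $[t_1,R]$.

Fix $C_1$ large. Let $\psi$ be $\pa_t\bar w^0$ times a nonnegative bump in $t\in(R-1,R)$, normalized by $\int\psi\,\pa_tw^0=1$. Then the entire function $\mathsf f(\kappa)=\int\psi\,\pa_tw_\kappa$ satisfies
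\begin{equation}\label{osc}
\mathsf f(\kappa)=e^{\kappa p(R)}+o(1)\qquad\text{uniformly for }\kappa\in[-i,i].
\end{equation}

\subsection{The contradiction}

Give $z$ the data $(0,g)$, where $g\in C_0^\infty(r>2)$ is radial, equals $R^{-2}$ on $3\le r\le2R$, and has norm $O(R^{-1/2})$. Take $w=\mu w_\kappa$ with $|\mu|\le\mu_0=R^{-C}$, so that its data have norm $\le\ve/4$. By assumption the solution is global. The function $\phi=1-e^{-z}$ solves the linear Dirichlet problem
\[
\Box_{1/2}\phi=\mu\,\pa_tw_\kappa\,\pa_t\phi,\qquad(\phi,\pa_t\phi)(t_1)=(0,g),
\]
and never takes the value $1$. The same is true when $g$ is multiplied by any complex number of modulus $\le1$. Hence $|\phi|<1$.

The function $\phi$ is holomorphic in $\mu$, say $\phi=\phi_0+\mu\phi_1+\cdots$. Cauchy's inequality gives $|\phi_1|\le\mu_0^{-1}$. We have $\Box_{1/2}\phi_1=\pa_tw_\kappa\,\pa_t\phi_0$. By finite propagation speed, $\pa_t\phi_0=R^{-2}$ on the support of $\psi$. Therefore
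\[
|\mathsf f(\kappa)|\le R^2\mu_0^{-1}\|\Box_{1/2}\psi\|_{L^1}\le R^C,\qquad|\kappa|\le1 .
\]

Put $p=p(R)$ and $n=\lfloor p/2\pi\rfloor$. Consider the $n$-th difference of $\mathsf f$ at $0$ with step $i\pi/p$. By \eqref{osc} its modulus is at least $2^{n-1}$. By Cauchy's inequality on $|\kappa|\le1/2$, it is at most $(\pi/p)^n\,n!\,2^nR^C\le R^C$. Letting $R\to\infty$ gives $A\log2\le2\pi C$. Since $C$ does not depend on $A$, this is false for large $A$. \qed

\end{document}
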